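# A Short Proof of an Explicit Bound on the Subtour-LP Integrality Gap for Metric TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlin, Klein, and Oveis Gharan proved that the max-entropy algorithm for metric TSP has expected cost at most $3/2-\varepsilon$ times the value of the subtour-elimination LP, for some $\varepsilon>10^{-36}$. Gurvits, Klein, and Leake raised the saving to $2.18\cdot10^{-34}$, and Song raised it to $2.78621\cdot10^{-18}$. We give a short, self-contained analysis of the same algorithm with $\varepsilon=10^{-17}$. It uses neither the polygon representation of near-minimum cuts nor a computer-assisted certificate.

## 1 Introduction

Christofides and Serdyukov [Chr76, Ser78] approximate metric TSP within $3/2$ by matching the odd-degree vertices of a minimum spanning tree. Wolsey [Wol80] showed that this ratio also holds against the subtour-elimination LP. The integrality gap of that LP is at least $4/3$, which is conjectured to be its true value.

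Oveis Gharan, Saberi, and Singh [OSS11] proposed drawing the tree from a maximum-entropy distribution. Karlin, Klein, and Oveis Gharan (KKO) proved that this beats $3/2$ on all metrics, first against the optimal tour [KKO21] and then against the LP [KKO22]. Drees [Dre22] worked on simplifying their analysis, and Traub and Vygen [TV24] give a textbook account. Gurvits, Klein, and Leake [GKL24] replaced several of its probability estimates by one general inequality. Song [Son26] sharpened the analysis throughout, at the price of many more estimates and a large exact computation.

### 1.1 Our result

**Theorem 1.1** (Informal version of Theorem 4.1). *The max-entropy algorithm runs in randomized polynomial time and returns a tour of expected cost at most $(3/2-10^{-17})\operatorname{OPT}_{\rm LP}$. Hence the integrality gap of the subtour LP is at most $3/2-10^{-17}$.*

| Reference | Saving below $3/2$ |
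|---|---|
| [KKO22] | $10^{-36}$ |
| [GKL24] | $2.18\cdot10^{-34}$ |
| [Son26] | $2.78621\cdot10^{-18}$ |
| Theorem 1.1 | $10^{-17}$ |

This implies the main theorem of [Son26]. We assume no structure, matching, or payment theorem from the papers above. Beyond textbook polyhedral facts, we import only two properties of random spanning trees, Gurvits's coefficient inequality, and the standard sampler for the max-entropy distribution.

**Organization.** Section 2 separates the inherited ideas from the new ones. Section 3 fixes notation and recalls facts about random trees. Section 4 contains the proof.

## 2 Technique overview

### 2.1 The KKO framework

**Step 1: Slack vectors.** Half the LP solution $x$ is a fractional parity correction for every tree. A small perturbation of it can fail only on near-minimum cuts that contain an odd number of tree edges. One seeks a random perturbation that is nonnegative on these cuts and has negative mean on every edge.

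**Step 2: Hierarchy.** Some near-minimum cuts are almost always even and can be repaired cheaply. The rest are described by a laminar family. The children of a node either form an approximate path, joined by *bottom* edges, or are joined by *top* edges.

**Step 3: Payment.** An edge is reduced on an event that makes the highest cuts containing it even. A lower cut that is odd restores its value by increasing edges at its own level. The expected increases must not exceed the expected reductions.

We keep this plan. We also borrow, and reprove, several of its components: the max-flow event, the parity bound, the level-by-level ancestor estimate, and the calculation for a path inside a path. Our protecting events are versions of KKO's 2-1-1 events, and reducing two bundles together is the purpose of their 2-2-2 events.

### 2.2 The later refinements

From [GKL24] we take a lower bound on the probability of prescribed edge counts, for which we include a short proof. As in [KKO21, Son26], we couple the trees that use a bundle of edges with those that avoid it. We do not need Song's thirty-four parameter choices or the combination of $10^6$ thresholds.

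### 2.3 Summary of our approach

**Unions replace polygons.** Any union of near-minimum cuts through a common vertex is the union of two of them. Each directed edge therefore has two canonical cuts, and testing these gives the repair directly.

**Leaf probabilities replace the matching argument.** A child $u$ spreads its increase according to the probability that it hangs from each neighbor as a leaf. These probabilities add up to essentially the upward mass of $u$ or more. They fit on the edges because adjacent children cannot both be leaves. They also nearly vanish on bundles whose ends are almost never both even.

**One estimate covers all bundle sizes.** We condition on the likelier state of a bundle and apply the count inequality. The exceptions have mass near $1/2$, and the one harmful configuration of exceptions is handled by moving a single tree edge. The remaining numerical inequalities have enough room that one set of round parameters suffices.

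## 3 Preliminaries

### 3.1 Notation and setup

Write $E(S)$, $\delta(S)$, and $E(X,Y)$ for the edges inside $S$, leaving $S$, and between $X$ and $Y$. The *mass* of an edge set $F$ is $x(F)=\sum_{g\in F}x_g$. The subtour LP minimizes $c(x)$ over $x\ge0$, subject to $x(\delta(S))\ge2$ for all nonempty proper vertex sets, with equality for singletons.

Take an optimal extreme point and split one vertex into copies $u_0,v_0$, each receiving half of every incident edge. Let $G=(V,E)$ be the support of the resulting vector $x$, and let $e_0=u_0v_0\notin E$ be an extra edge of cost zero. Then $c(x)=\operatorname{OPT}_{\rm LP}$, and $x$ lies in the spanning-tree polytope of $G$ [KKO22, Fact 2.2].

Let $\mu$ be the maximum-entropy distribution on spanning trees with marginals $x$. The algorithm samples a tree $T$, adds a cheapest matching on its odd-degree vertices, and shortcuts. Unless stated otherwise, $T\sim\mu$. We write $F_T=|F\cap T|$.

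A *cut* is a nonempty subset $S$ of $V_0=V\setminus\{u_0,v_0\}$. It is *connected* if $T[S]$ is connected, and *odd* or *even* according to $\delta(S)_T$. The vertices $u_0,v_0$ have expected degree one, so they are leaves and $V_0$ is always even.

Put $\operatorname{ex}(S)=x(\delta(S))-2\ge0$. With $\eta=10^{-9}$, call $S$ *$k$-tight* if $\operatorname{ex}(S)\le k\eta$. The degree equations give
$$\Pr[S\text{ is disconnected}]\le |S|-1-x(E(S))=\operatorname{ex}(S)/2.\tag{1}$$
Two cuts *cross* if they intersect and are not nested. For crossing $X,Y$, counting edges gives
$$\operatorname{ex}(X\cap Y)+\operatorname{ex}(X\cup Y)\le\operatorname{ex}(X)+\operatorname{ex}(Y),\tag{2}$$
$$\operatorname{ex}(X\setminus Y)+\operatorname{ex}(Y\setminus X)+2x\big(E(X\cap Y,V\setminus(X\cup Y))\big)=\operatorname{ex}(X)+\operatorname{ex}(Y).\tag{3}$$
For cuts $X\subsetneq S$ it gives
$$x(\delta(X)\cap\delta(S))=1+\frac{\operatorname{ex}(X)+\operatorname{ex}(S)-\operatorname{ex}(S\setminus X)}2,\qquad x(E(X,S\setminus X))\ge1-\frac{\operatorname{ex}(S)}2.\tag{4}$$

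### 3.2 Tree laws

A *tree law* is a limit of distributions on spanning trees of the form $\Pr[T]\propto\prod_{g\in T}\lambda_g$. The law $\mu$ is one. Every tree law has the following properties.

- **(T1)** The joint generating polynomial of the counts of disjoint edge sets is real stable: it has no zero with all variables in the open upper half-plane. In particular, each $F_T$ is a *Bernoulli sum*, a sum of independent $0/1$ variables.
- **(T2)** If $k$ and $k+1$ are possible values of $F_T$, the laws of $T\cap F$ given these values can be coupled so that the first set is contained in the second.
- **(T3)** If $k$ is the least or greatest possible value of $F_T$, conditioning on $F_T=k$ gives a tree law. It changes the mean of every count by at most $|\mathbb E F_T-k|$.
- **(T4)** Given that $S$ is connected, $T\cap E(S)$ and $T\setminus E(S)$ are independent.

Properties (T1) and (T2) are from [BBL09], the latter being its Theorem 4.19. The first part of (T3) follows by scaling the weights on $F$. For the second part, (T2) shows that marginals in $F$ move one way and all others move the opposite way, each group by $|\mathbb EF_T-k|$ in total. Property (T4) follows from the product form.

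### 3.3 Change of tree law

For every fixed $\gamma>0$, one can sample in polynomial time from a weighted tree distribution within total variation distance $\gamma/|V|$ of $\mu$ [AGMOS17, SV19]; see [KKO22, Section 6.2]. Every distance is at most $c(x)/2$, so the tree and matching together cost at most $|V|c(x)$. Using this sampler therefore adds at most $\gamma c(x)$ to their expected cost.

## 4 Proof of upper bound

Section 4.1 derives the theorem from a slack vector. Sections 4.2–4.4 give the parameters, the basic estimates, and the hierarchy. Sections 4.5–4.7 construct the reductions. Section 4.8 bounds the charges they cause, and Section 4.9 assembles the vector.

### 4.1 Proof of the main theorem

**Theorem 4.1** (Formal version of Theorem 1.1). *Let $\varepsilon_\star=10^{-17}$. The max-entropy algorithm has a randomized polynomial-time implementation whose expected tour cost, on every metric instance, is at most $(3/2-\varepsilon_\star)\operatorname{OPT}_{\rm LP}$. In particular, the integrality gap of the subtour LP is at most $3/2-\varepsilon_\star$.*

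*Proof.* Lemma 4.14 gives a random vector $Z$ with $Z\ge-5000x$ and $\mathbb EZ\le-0.00027x$, such that $Z(\delta(Q))\ge0$ for every odd 1-tight cut $Q$. Set
$$y=x/2+4\cdot10^{-14}Z\ \text{ on }E,\qquad y_{e_0}=1.$$
Then $y\ge(1/2-\eta/5)x$, so $y(\delta(Q))\ge1$ whenever $\operatorname{ex}(Q)>\eta$. The same holds for odd 1-tight cuts, and for sets separating $u_0$ from $v_0$ when $e_0$ is counted.

Thus $y\ge0$ puts at least one unit on every boundary that $T$ crosses an odd number of times. By the theorem of Edmonds and Johnson [EJ73], the matching costs at most $c(y)$. Under $\mu$, the expected cost of the tree and matching is therefore at most $(3/2-1.08\cdot10^{-17})c(x)$. Apply Section 3.3 with $\gamma=5\cdot10^{-19}$. Some tour costs no more than the expectation, which bounds the gap. ∎

### 4.2 Parameters

**Definition 4.2** (Parameters). Besides $\eta=10^{-9}$, we use
$$r=0.005,\qquad \zeta=0.016,\qquad q=0.57,\qquad \tau=0.585,\qquad d=0.0008.$$

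The symbol $O(\eta)$ denotes a quantity of absolute value at most $1000\eta=10^{-6}$. Each occurrence collects a few errors of two kinds. One is the excess of a 4-tight cut. The other comes from conditioning on the connectivity of at most three 4-tight cuts, which by (1) and (T3) moves probabilities and mean counts by at most $14\eta$.

Events may depend on auxiliary independent coins. These are used only in the analysis.

### 4.3 Parity and count estimates

We need one estimate for a single count and one for several counts. The first bound below is [KKO21, Corollary 2.17].

**Lemma 4.3** (Parity). *Let $N$ be a Bernoulli sum with mean $m\le1.2$. Then $\Pr[N\text{ even}]\le(1+e^{-2m})/2$, and each parity has probability at least $m(1-m)$.*

*Proof.* We have $\mathbb E(-1)^N=\prod(1-2p_i)$, and at most two parameters $p_i$ exceed $1/2$. If none does, the product is at most $e^{-2m}$. If one does, it is nonpositive. If two do, it is at most $(m-1)^2<e^{-2m}$. Finally, $\Pr[N=0]\ge1-m$ and $\Pr[N=1]\ge\mathbb E[N(2-N)]\ge m-m^2$. ∎

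In particular, $\Pr[N\text{ even}]\le q$ when $|m-1|\le\zeta+O(\eta)$. A Bernoulli sum that is always positive remains a Bernoulli sum after subtracting one. Hence every 4-tight cut is odd with probability at most $q$.

**Lemma 4.4** (Joint counts; a form of [GKL24, Theorem 4.1]). *Let $T$ follow a tree law. Let $F_1,\dots,F_m$ be disjoint edge sets with integer targets $k_i\ge0$, of which $s$ are nonzero, and assume $(F_i)_T\ge k_i-1$ always. Put $N_i=(F_i)_T-k_i$. Suppose $\alpha_1,\dots,\alpha_m\in(0,1]$ satisfy $|\sum_{i\in I}\mathbb EN_i|\le1-\alpha_{|I|}$ for all nonempty $I$. Then*
$$\Pr[N_1=\dots=N_m=0]\ge e^{-s}\min_{0\le l\le m}\ \prod_{i\le l}\alpha_i\prod_{i\le m-l}\alpha_i.$$

*Proof.* Gurvits's inequality ([Gur09]; see [GKL24, Section 3.1]) states that a real stable polynomial $h$ with nonnegative coefficients satisfies $[z^\kappa]h\ge e^{-|\kappa|}\inf_{z>0}h(z)/z^\kappa$ for $\kappa\in\{0,1\}^m$. Apply it to the generating polynomial of the counts, divided by $z_i^{k_i-1}$ for each nonzero target. It remains to bound $\mathbb E\prod z_i^{N_i}$ from below.

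Let $F_0$ consist of all other edges, and put $z_0=1$ and $N_0=-\sum_{i\ge1}N_i$. Then $N_0$ differs from $(F_0)_T$ by a constant. Sort $z_0,\dots,z_m$ decreasingly, let $I_j$ be the first $j$ indices, and put $M_j=\sum_{i\in I_j}N_i$. Then
$$\prod_i z_i^{N_i}=\prod_{j=1}^m t_j^{M_j},$$
where $t_j\ge1$ are the ratios of consecutive sorted values.

The first $j-1$ factors are increasing functions of the tree edges counted by $M_j$. By (T2), the mean of their product given $M_j$ increases with $M_j$. This product is therefore nonnegatively correlated with the $j$th factor, and induction gives $\mathbb E\prod t_j^{M_j}\ge\prod\mathbb Et_j^{M_j}$.

For integers $M$, convexity gives $t^M\ge1+(1-1/t)M$. So $\mathbb Et_j^{M_j}\ge\min\{1,1+\mathbb EM_j\}$. This is at least $\alpha_j$ if $0\notin I_j$, and at least $\alpha_{m+1-j}$ otherwise. ∎

### 4.4 Hierarchy and repair

The structure of the cuts comes from the classical three-set cut inequality [Lov79], which also underlies the work of Benczúr and Goemans [BG08].

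**Lemma 4.5** (Two cuts suffice). *For 6-tight cuts $X,Y,Z$:*

*(a) one of $X\cap Y\cap Z$, $X\setminus(Y\cup Z)$, $Y\setminus(X\cup Z)$, $Z\setminus(X\cup Y)$ is empty;*

*(b) one of $(X\cap Y)\setminus Z$, $(X\cap Z)\setminus Y$, $(Y\cap Z)\setminus X$ is empty.*

*Consequently, if a nonempty family of 6-tight cuts has a common vertex, its union is the union of at most two members, and likewise for its intersection.*

*Proof.* In (b), add the complement of $X\cup Y\cup Z$ as a fourth set. In either list, any two sets differ in their membership in exactly two of $X,Y,Z$. Their four boundaries therefore have total mass at most $x(\delta(X))+x(\delta(Y))+x(\delta(Z))<8$, so one set is empty. Three members of a minimal subfamily with the same union would violate (a). For the intersection they would violate (b). ∎

Call a 1-tight cut $Q$ *inner* if $Q=Q_1\cap Q_2$ for 3-tight cuts $Q_1,Q_2\supsetneq Q$. Call all other 1-tight cuts *outer*. Inner cuts can be repaired by increasing rarely marked edges.

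**Lemma 4.6** (Repair of inner cuts). *One can mark edges, depending on $T$, so that each edge is marked with probability at most $42\eta$, and the boundary of every odd inner cut has marked mass at least $1-10\eta$.*

*Proof.* For an edge $g=ab$, directed away from an end $a\in V_0$, define:

- $M_g$, the union of all 3-tight cuts containing $a$ but not $b$;
- $K_g$, the possibly empty union of all 6-tight cuts containing $a$ and $b$ but not all of $M_g$;
- $N_g$, the number of tree edges from $M_g\cap K_g$ to $V\setminus M_g$.

Mark the edge if, in either direction, $M_g$ is disconnected or $N_g\ge2$.

By Lemma 4.5 and (2), $M_g$ is 6-tight, so it is disconnected with probability at most $3\eta$. A nonempty $K_g$ is the union of two of its defining cuts $K',K''$, and is 12-tight. It does not contain $M_g$, since otherwise $M_g\setminus K'$, $M_g\setminus K''$, and $b$ would contradict Lemma 4.5(b).

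Thus $M_g\cap K_g$ is an 18-tight proper subset of $M_g$, and (4) gives $\mathbb EN_g\le1+12\eta$. Also $N_g\ge1$ whenever $K_g$ is connected. Hence $\Pr[N_g\ge2]\le\mathbb EN_g-\Pr[N_g\ge1]\le18\eta$. The two directions give $42\eta$ in total.

Let $Q=Q_1\cap Q_2$ be inner. The sets $E_i=E(Q,Q_i\setminus Q)$ are disjoint, and each has mass at least $1-1.5\eta$. Suppose their unmarked edges have total mass greater than $1+6.5\eta$. It suffices to show that $Q$ is even.

Direct these edges out of $Q$ and intersect their sets $M_g$. The result is a 12-tight superset of $Q$ whose boundary contains all these edges. By (4), it equals $Q$. So $Q=M_g\cap M_h$ for two unmarked edges. An edge of $E_1$ has $M_g\supseteq Q_2$, and symmetrically, so we may assume $g\in E_1$ and $h\in E_2$.

Now $M_h\supseteq Q_1$ contains both ends of $g$ but not all of $M_g$. Therefore $Q\subseteq K_g$, and at most one tree edge goes from $Q$ to the outside of $M_g$. The same holds for $M_h$, so $\delta(Q)_T\le2$. Since $M_g$ and $M_h$ are connected, $T$ joins $Q$ to each of the disjoint sets $M_g\setminus Q$ and $M_h\setminus Q$. Thus $\delta(Q)_T=2$. ∎

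The outer cuts fit into a hierarchy.

**Lemma 4.7** (Hierarchy). *There is a laminar family of 4-tight cuts, called nodes, containing $V_0$ and its singletons. Each non-singleton node is designated as one of the following:*

- *a degree node, which has at least three children;*
- *a path node, whose children $a_1,\dots,a_k$ are ordered so that every union of consecutive children is 4-tight.*

*Every outer cut other than $V_0$ is a child of a degree node, or a proper prefix $a_1\cup\dots\cup a_i$ or suffix $a_{i+1}\cup\dots\cup a_k$ of a path node.*

*Proof.* **Crossing pairs have a common union.** Let outer cuts $R$ and $Q$ both cross an outer cut $L$. By (2) and (3), $L\cup R$, $L\cup Q$, and $R\setminus L$ are 2-tight. Since $L$ is not inner, $R\setminus L$ meets $Q$. Thus $Q\cup(R\setminus L)$ is 3-tight, and its intersection with $Q\cup L$ is $Q$. Since $Q$ is not inner, $R\setminus L\subseteq Q$. By symmetry, $L\cup R=L\cup Q$.

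Consider a component with at least two members in the crossing graph of the outer cuts. All its crossing pairs have the same 2-tight union $P$. Each member $L$ splits $P$ into two 2-tight parts, $L$ and $P\setminus L$.

**The splits form a chain.** Choose an inclusion-minimal part $a_1$ and put $A=\delta(a_1)\cap\delta(P)$. Then $x(A)\ge1-\eta$ by (4). By (3), two crossing parts share mass at most $2\eta$ of $\delta(P)$.

In each split, one part has at least half the mass of $A$ in its boundary. This part meets $a_1$ without crossing it, so it contains $a_1$. Any two such parts share all of $A$ and are therefore nested. They form a chain $a_1=L_1\subsetneq\dots\subsetneq L_{k-1}$.

Put $L_0=\varnothing$ and $L_k=P$, and call the sets $a_i=L_i\setminus L_{i-1}$ the *atoms*. A union of consecutive atoms has the form $L_j\cap(P\setminus L_{i-1})$, so it is 4-tight. The same formula shows that no $a_i$ with $1<i<k$ is outer.

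**The components nest.** An outer cut outside the component crosses none of its members. If it contains one member, it contains each member crossing that one, and hence contains $P$. Otherwise it misses $P$ or lies in one atom.

Take a second such component, with union $P'$. If one of its members lies in an atom of $P$, so does every member crossing it, and $P'$ lies in that atom. Otherwise each of its members contains or misses $P$. Then $P$ misses $P'$ or lies in one of its atoms.

Take as nodes $V_0$, the singletons, the outer cuts crossed by no outer cut, and all the unions $P$ and their atoms. This family is laminar, and the children of each $P$ are its atoms. The sets $P$ and all other nodes with two children are the path nodes. The remaining non-singletons are degree nodes. ∎

An edge *belongs* to a node if it joins two different children. It is a *top* edge if that node is a degree node, and a *bottom* edge otherwise. Edges of $\delta(V_0)$ belong to no node. For a node $u$ with parent $S$, put
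$$\delta^\uparrow(u)=\delta(u)\cap\delta(S),\qquad\delta^\to(u)=\delta(u)\setminus\delta(S),\qquad U_u=x(\delta^\uparrow(u))\le1+O(\eta).$$

A *trace* of $u$ is a set $\delta(X)\cap\delta(u)$ for a node $X\subsetneq u$. It is *heavy* if its mass exceeds $1-r$. If $u$ has a heavy trace, choose a child $a$ with $\delta^\uparrow(a)$ heavy, taking $a=a_1$ in a path node. The *sides* of $u$ are $A=\delta^\uparrow(a)$ and $B=\delta(u)\setminus A$. We use three facts about them.

- Every trace lies in one side, and each side has mass within $r+O(\eta)$ of one.
- Heavy traces in the same side overlap, so they are nested. Hence the set $C_u$ of edges missed by some heavy trace in their own side has mass at most $2r+O(\eta)$.
- By (4), the sides of a path node $u$ have mass $1+O(\eta)$, and the edges of $\delta(u)$ at the interior children $a_2,\dots,a_{k-1}$ have total mass at most $4\eta$.

### 4.5 Path events

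Bottom edges will be reduced on an event that makes both sides odd while nearly preserving marginals. The construction follows [KKO21, Proposition 5.6].

**Lemma 4.8** (Path event). *Every path node $S$ has an event $\mathcal P_S$ of probability at least $1/4500$ on which $A_T=B_T=1$. Given $\mathcal P_S$:*

*(a) $T\cap E(S)$ is independent of $T\cap\delta(S)$ and has the same law as given only that $S$ is connected;*

*(b) every subset $F$ of a side satisfies $|\Pr[F_T=1]-x(F)|\le\zeta+O(\eta)$;*

*(c) every node $X\subsetneq S$ is odd with probability at most $q$, and if $X$ is a path node, each of its sides has even count with probability at most $q$.*

*Proof.* Condition on $S$ being connected, and let $\bar x$ be the new marginals. Put $\gamma=0.9\zeta^2$. Form a network with arcs of capacity $\gamma\bar x_a$ from the source to each $a\in A$, and arcs of capacity $\gamma\bar x_b$ from each $b\in B$ to the sink. The arc from $a$ to $b$ has capacity $\Pr[T\cap\delta(S)=\{a,b\}]$.

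Suppose a network cut severs the source and sink arcs indexed by $D\subseteq\delta(S)$, and write $\bar x(D)=1-\alpha$. Its capacity is
$$\gamma(1-\alpha)+\Pr[(A\setminus D)_T=(B\setminus D)_T=1,\ D_T=0].$$
If $\alpha>\zeta$, apply Lemma 4.4 with all $\alpha_i=\alpha-O(\eta)$. The second term is at least
$$0.134\,\alpha^3\ge0.134\cdot\tfrac{27}4\zeta^2(\alpha-\zeta)\ge\gamma(\alpha-\zeta),$$
by the arithmetic–geometric mean inequality. So every network cut has capacity at least $\gamma(1-\zeta)$.

Take a flow of this value. When $T\cap\delta(S)=\{a,b\}$, accept with probability equal to the flow on $ab$ divided by its capacity. Let $\mathcal P_S$ be the event that $S$ is connected and we accept. Its probability exceeds $1/4500$, and (T4) gives (a).

For a subset $F$ of a side, the capacities give $(1-\zeta)\Pr[F_T=1\mid\mathcal P_S]\le\bar x(F)$. Applying this to $F$ and to its complement in the side proves (b).

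For any $F\subseteq\delta(X)$, the set $F\cap\delta(S)$ lies in one side. By (a) and (b), $F_T$ is conditionally a Bernoulli sum with mean within $\zeta+O(\eta)$ of $x(F)$. Lemma 4.3 gives (c). ∎

### 4.6 Leaf weights

Fix a degree node $S$. For a child $u$, let $\mathcal L_u$ be the event that $S$, $u$, and $S\setminus u$ are all connected. On this event $T$ has exactly one edge in $\delta^\to(u)$, which we call the *stem*. By (1) and (4),
$$\Pr[\mathcal L_u]\ge U_u-O(\eta).\tag{5}$$

A *bundle* is a nonempty set $f=E(u,v)$ between two children. Put
$$\ell_{uv}=\Pr[\mathcal L_u\text{ and the stem lies in }f]/x(f).$$
Since $S$ has a third child, $u$ and $v$ cannot both have their stem in $f$. Hence $\ell_{uv}+\ell_{vu}\le1$.

Let $\nu$ be $\mu$ conditioned on $S,u,v$ being connected. Under $\nu$ we have $f_T\in\{0,1\}$. Let $p\le1/2$ be the probability of the less likely value. If $p>0$, apply (T2) to $E\setminus f$. It couples trees $T^i\sim\nu(\,\cdot\mid f_T=i)$ so that $T^0=T^1-g+g'$, with $g\in f$ and $g'\notin f$. Define
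$$\Delta(F)=p\,\big(\Pr[g\in F]-\Pr[g'\in F]\big),\qquad\Gamma_f=1-\Delta(\delta(u))-\Delta(\delta(v)),$$
taking $\Delta=0$ if $p=0$. Conditioning $\nu$ on the likelier value of $f_T$ shifts each mean $\mathbb EF_T$ by $\pm\Delta(F)$, with the same sign for all $F$.

If $T^1\in\mathcal L_u$, then $g'\in\delta(u)$, because $S$ is connected in $T^0$. Since $p\le\nu(f_T=1)=x(f)+O(\eta)$, this yields
$$0\le\Delta(\delta(u))=p\Pr[g'\notin\delta(u)]\le p(1-\ell_{uv})+O(\eta).\tag{6}$$
Adding the same bound for $v$ gives
$$\ell_{uv}+\ell_{vu}\le2\Gamma_f+O(\eta).\tag{7}$$

We adjust the numbers $\ell_{uv}$ slightly so that every child has some spare weight.

**Lemma 4.9** (Leaf weights). *There are weights $0\le w_{uv}\le\ell_{uv}+r/2$ with the following properties.*

*(a) Each bundle $f=E(u,v)$ has $w_f:=w_{uv}+w_{vu}\le1$, and $w_f=0$ if $\Gamma_f<10^{-4}$.*

*(b) The total $W_u:=\sum_v w_{uv}\,x(E(u,v))$ satisfies $(1-r)U_u+0.0022\le W_u\le U_u+0.006$.*

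*Proof.* Call $f$ *bad* if $\Gamma_f<10^{-4}$, and *good* otherwise. A bad bundle at $u$ has $p>0.4999$ and $p\Pr[g'\in\delta(u)]<10^{-4}$. In particular, at most four bundles at $u$ are bad. For such a bundle and any event $\mathcal A$ determined by $T\cap(\delta(u)\setminus f)$, the coupling gives
$$\Pr[\mathcal A,\ f_T=0]\ge0.49\Pr[\mathcal A]-10^{-4}-O(\eta).$$

Suppose the good bundles at $u$ had total mass below $0.99$. Then $T$ would avoid them with probability at least $0.01$. Applying the display to each bad bundle in turn gives
$$\Pr[\delta^\to(u)_T=0]\ge0.49^4\cdot0.01-4\cdot10^{-4}-O(\eta)>10^{-4},$$
contradicting (1) for $S$. So the good mass is at least $0.99$, and at most two bundles at $u$ are bad. By (5) and (7),
$$\Lambda_u:=\sum_{v:\,E(u,v)\text{ good}}\ell_{uv}\,x(E(u,v))\ge U_u-0.00021.$$
Let $s_u\in[0,1]$ be largest with $s_u\Lambda_u\le U_u$. Set $w_{uv}=(1-r)s_u\ell_{uv}+r/2$ on good bundles and $w_{uv}=0$ on bad ones. Both properties follow. ∎

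### 4.7 Bundle events and reductions

An event is *admissible* for $f=E(u,v)$ if two conditions hold. First, $u$ and $v$ are connected and even on it. Second, given that they are connected, it depends only on $T\setminus(E(u)\cup E(v))$ and auxiliary coins. By (T4), given such an event, $T\cap E(u)$ is independent of $T\cap\delta(u)$ and has the same law as given only that $u$ is connected.

An event *protects* $u$ if, on it, every side and every heavy trace of $u$ contains exactly one tree edge.

The bundle $f$ is *stubborn at $u$* if $w_f>1/2$ and some side $F$ of $u$ satisfies
$$\Delta(F)+\Delta(\delta(v))>0.95.$$
We call $F$ its *home*. It is unique, since $\Delta(F)>0.45$ and $\Delta(\delta(u))\le1/2$.

**Lemma 4.10** (Bundle events). *Every bundle with $w_f>0$ has an admissible event of probability at least $w_f/8000$. If $w_f>1/2$, $u$ has sides, and $f$ is not stubborn at $u$, the event can be chosen to protect $u$.*

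*Proof.* Condition $\nu$ on the likelier value $i$ of $f_T$. Apply Lemma 4.4 to $\delta(u)\setminus f$ and $\delta(v)\setminus f$, both with target $2-i$. Since $\Gamma_f\ge10^{-4}$, we may take $\alpha_1=0.49$ and $\alpha_2=0.49\Gamma_f$. So $u$ and $v$ are connected and have degree two with unconditional probability at least $0.49^3e^{-2}\Gamma_f$. By (7), $w_f\le2\Gamma_f+r+O(\eta)\le53\Gamma_f$. This proves the first claim.

For the second claim, condition further on $(C_u)_T=0$. This count had mean at most $4r+O(\eta)<0.0201$. So all the conditioning together has probability at least $0.489$, and the last step moves means by at most $0.0201$.

Apply Lemma 4.4 to $A$, $B$, and $\delta(v)\setminus f$, with targets $1,1,2-i$. Up to a common sign, a sum of deviations from the targets is within $0.0252$ of the corresponding sum of $\Delta(A),\Delta(B),\Delta(\delta(v))$. For the sum of all three, the error is at most $0.0202$.

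- Single terms lie in $[-1/2,1/2]$, so we may take $\alpha_1=0.47$.
- Sums of two lie in $[-1/2,0.95]$, because $f$ is not stubborn. We may take $\alpha_2=0.0248$.
- The sum of all three is $1-\Gamma_f$, and $\Gamma_f-0.0202\ge w_f/2-0.023$. We may take $\alpha_3=0.45w_f$.

The resulting event protects $u$. Its probability is at least $0.489\,e^{-3}\alpha_1\alpha_2\alpha_3>w_f/8000$. ∎

For stubborn bundles we find savings in other ways. Two with the same home leave much of their capacity unused, and two with different homes can be reduced together.

**Lemma 4.11** (Stubborn bundles). *Let $f=E(u,v)$ be stubborn at $u$ with home $F$.*

*(a) We have $x(f)\le0.526$ and $x(f\cap F)-w_{vu}x(f)\ge0.448$. In particular, $x(f\setminus F)\le0.078$.*

*Let $f'=E(u,v')$ be another bundle stubborn at $u$, with home $F'$.*

*(b) If $F'=F$, then $(1-w_f)x(f)+(1-w_{f'})x(f')\ge0.34$.*

*(c) If $F'\ne F$, there are events $\mathcal R,\mathcal R'$, admissible for $f,f'$ respectively, of equal probability $\pi\ge0.04$, such that*
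$$\Pr[\mathcal R\cup\mathcal R'\text{ occurs and some side of }u\text{ has even count}]\le\pi.$$

*Proof.* (a) Stubbornness gives $p>0.475$, which bounds $x(f)$. Applying (6) to $v$ gives
$$0.95<p\,\frac{x(f\cap F)}{x(f)}+p(1-\ell_{vu})+O(\eta).$$
Since $p\le1/2$ and $p\le x(f)+O(\eta)$, we get $x(f\cap F)-\ell_{vu}x(f)\ge0.45-O(\eta)$. Now use $w_{vu}\le\ell_{vu}+r/2$.

For the other parts, (a) and the definition of $\ell_{uv}$ give
$$\Pr[\mathcal L_u,\text{ stem in }f\cap F]\ge(w_{uv}-r/2)x(f)-x(f\setminus F)\ge0.446-(1-w_f)x(f),\tag{8}$$
and likewise for $f'$.

(b) In the coupling for $f$, we have $g\in F$ and $g'\notin F$ with probability at least $\Delta(F)/p$. The two trees then have different counts on $F\cap\delta^\to(u)$. So at least one of them fails the event that $\mathcal L_u$ holds with its stem in $F$. Each state of $f$ has probability at least $p$, so this event has probability at most $1-\Delta(F)+O(\eta)<0.551$. Adding (8) for $f$ and $f'$ proves (b).

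(c) Since $w_f>1/2$, the right side of (8) is at least $0.183$, and likewise for $f'$. The middle expression in (8) then gives $W_u\ge0.366$, so $U_u\ge0.36$. Given $\mathcal L_u$, property (T4) shows that the stem is independent of the rest of $T$. It also shows that $\delta^\uparrow(u)_T$ is a Bernoulli sum of mean $U_u+O(\eta)$. By Lemma 4.3, this count is odd with probability at least $1/4$.

Consider the event that $\mathcal L_u$ holds, $v$ and $v'$ are connected, $\delta^\uparrow(u)_T$ is odd, and the stem lies in $f\cap F$ or in $f'\cap F'$. Thin the likelier of these two options with a coin, so that they become equally likely. The resulting event $\mathcal G$ has probability $2\pi$, where $\pi\ge0.183/4-O(\eta)>0.04$.

On $\mathcal G$ the cut $u$ is even, so its sides have equal parity. With the rest of $T$ fixed, switching between the two options flips the parities of $v$, of $v'$, and of both sides. Each of these three is therefore even on exactly half of $\mathcal G$. Take $\mathcal R=\mathcal G\cap\{v\text{ even}\}$ and $\mathcal R'=\mathcal G\cap\{v'\text{ even}\}$. ∎

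**The reduction vector.** For each bundle $f=E(u,v)$ with $w_f>0$ and each of its ends $u$, choose an event $\mathcal R_{uv}$ from Lemma 4.10, protecting $u$ when that lemma allows. There is one exception. If exactly two bundles are stubborn at $u$ and their homes differ, take $\mathcal R_{uv},\mathcal R_{uv'}$ from Lemma 4.11(c).

Put $\omega_{uv}=(2w_{uv}+w_{vu})/3$, so that $\omega_{uv}+\omega_{vu}=w_f$. Writing $\widehat{\mathcal E}=\mathbf 1_{\mathcal E}/\Pr[\mathcal E]$ for an event $\mathcal E$, define
$$\rho_g=\begin{cases}\tau x_g\big(\omega_{uv}\widehat{\mathcal R}_{uv}+\omega_{vu}\widehat{\mathcal R}_{vu}\big)&\text{if }g\text{ lies in a bundle }f=E(u,v)\text{ with }w_f>0,\\ x_g\widehat{\mathcal P}_S&\text{if }g\text{ belongs to a path node }S,\\ 0&\text{otherwise.}\end{cases}$$
Then $0\le\rho\le4680x$. The mean of $\rho_g$ is $\tau w_fx_g$ for a top edge and $x_g$ for a bottom edge.

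Let $u$ have sides, and let $g$ lie in a bundle $f=E(u,v)$. Define the *saving* of $g$ at $u$ by
$$\sigma_u(g)=\begin{cases}(1-\omega_{vu})x_g&\text{if }w_f>1/2\text{ and }f\text{ is not stubborn at }u,\\(1-w_f)x_g&\text{otherwise.}\end{cases}$$
Thus $\rho_g$ consists of a part with mean $\tau(x_g-\sigma_u(g))$ and a part, with mean at most $\tau\sigma_u(g)$, that occurs only on an event protecting $u$. Using $w_f\le1$ in the first case and $w_f\le1/2$ in the second, we obtain
$$\sigma_u(g)\ge\tfrac13(1+w_{uv})x_g\qquad\text{whenever }f\text{ is not stubborn at }u.\tag{9}$$

### 4.8 Ancestor and path charges

We first bound the reduction that an odd node receives from the levels above it.

**Lemma 4.12** (Ancestor charge). *Every node $X\ne V_0$ satisfies*
$$\mathbb E\big[\rho(\delta^\uparrow(X))\,\mathbf 1_{X\text{ odd}}\big]\le\tau\big((1-r)U_X+0.0003\big).$$

*Proof.* Let $S_1\subsetneq\dots\subsetneq S_n=V_0$ be the proper ancestors of $X$. Put $t_j=x(\delta(X)\cap\delta(S_j))$ and $t_{n+1}=0$. Let the layer $H_j$ consist of the edges of $\delta(X)$ that leave $S_j$ but no larger ancestor. Its mass is $t_j-t_{j+1}$. Define its *gain* as
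$$\phi_j=x(H_j)-\tau^{-1}\mathbb E[\rho(H_j)\mathbf 1_{X\text{ odd}}].$$
We must show $\sum_j\phi_j\ge rU_X-0.0003$.

The last layer is never reduced. A bottom layer has $\phi_j\ge(1-q/\tau)x(H_j)\ge0.025\,x(H_j)$, by Lemma 4.8(c).

A top layer has $\phi_j\ge0$, since $\mathbb E\rho_g\le\tau x_g$. Given any of its reduction events,
$$N_j:=(\delta(X)\cap E(S_j))_T-1$$
is a Bernoulli sum of mean $1-t_j+O(\eta)$, independent of $T\cap\delta(S_j)$. Lemma 4.3 therefore also gives $\phi_j\ge(t_j(1-t_j)-O(\eta))\,x(H_j)$.

Let $z$ be the largest of $t_1,\dots,t_{n+1}$ that is at most $1-r$. Suppose $0<\theta\le0.025$ and $z\le1-\theta$. The layers with $\theta\le t_j\le z$ have total mass at least $z-\theta$, so
$$\sum_j\phi_j\ge\theta(1-\theta)(z-\theta)-O(\eta).$$
If $z\ge U_X-0.03$, the choice $\theta=r$ proves the lemma. Otherwise $U_X>1-r$ and $z<0.975$. If moreover $z\ge0.25$, the choice $\theta=0.025$ gives a gain above $0.0054$, which suffices.

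In the remaining case, the last layer with $t_j>1-r$ has mass greater than $0.745$. We show that its gain alone exceeds $0.01$. This is clear unless it is a top layer.

Put $u=S_j$, and let $F$ be the side containing the heavy trace $\delta(X)\cap\delta(u)$. On a reduction event protecting $u$, the node $X$ is odd only if $N_j\ge1$. This has conditional probability at most $r+O(\eta)$. Hence $\phi_j\ge0.99\,\sigma_u(H_j)$.

If two bundles stubborn at $u$ have home $F$, then Lemma 4.11 and $x(C_u)<0.011$ give
$$\sigma_u(H_j)\ge0.34-2(0.078)-0.011>0.17.$$
Otherwise at most one has home $F$. At most two have the other home, since each occupies mass at least $0.448$ there. Stubborn bundles thus occupy mass at most $0.526+2(0.078)=0.682$ of $F$. By (9), $\sigma_u(H_j)\ge(0.745-0.682)/3=0.021$. ∎

The bottom edges of a path node must cover the reduction on either side whenever that side is even.

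**Lemma 4.13** (Path charge). *For a path node $u$ with sides $A,B$, put*
$$J_u=\max\{\rho(A)\mathbf 1_{A_T\text{ even}},\ \rho(B)\mathbf 1_{B_T\text{ even}}\}.$$
*Then $\mathbb EJ_u\le0.996$.*

*Proof.* If $u=V_0$, then $J_u=0$. Otherwise let $S$ be its parent. Since $J_u$ is subadditive in $\rho$, we may bound the contributions of different terms separately. An edge $g\in\delta^\uparrow(u)$ contributes at most $\tau x_g$ in expectation. For a top edge this follows from its mean, and for a bottom edge from Lemma 4.8(c).

**Degree parent.** Terms that protect $u$ contribute nothing, so
$$\mathbb EJ_u\le\tau\big(x(\delta(u))-\sigma_u(\delta^\to(u))\big).$$
A saving of $0.298$ is enough, because $1.702\,\tau<0.9957$.

If at most one bundle is stubborn at $u$, then (9) and Lemma 4.9 give a saving of at least
$$\tfrac13\big(2-U_u+W_u-2(0.526)\big)>0.31.$$
If two stubborn bundles have the same home, Lemma 4.11(b) gives $0.34$.

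Otherwise exactly two bundles $f,f'$ are stubborn, with different homes $F,F'$. Put $m=\omega_{uv}x(f\cap F)$ and $m'=\omega_{uv'}x(f'\cap F')$, labelled so that $m\le m'$. The bound above charged $\tau(m+m')$ for the $\mathcal R_{uv}$ term on $f\cap F$ and the $\mathcal R_{uv'}$ term on $f'\cap F'$. These terms lie on opposite sides, so their contribution to the maximum never exceeds $\tau m'/\pi$. By Lemma 4.11(c), it is nonzero with probability at most $\pi$. We therefore save a further $m$, for a total of at least
$$(1-w_f)x(f\cap F)+m=(1-\omega_{vu})x(f\cap F)\ge\tfrac13(2-w_{vu})x(f\cap F)\ge\tfrac23(0.448)>0.298.$$

**Path parent.** Write $A^\to=A\cap\delta^\to(u)$ and $A^\uparrow=A\cap\delta^\uparrow(u)$, and similarly for $B$. The edges of $\delta^\to(u)$ are reduced together and contribute at most
$$\max\{x(A^\to),x(B^\to)\}\cdot\Pr[A_T\text{ or }B_T\text{ is even}\mid\mathcal P_S].$$
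We condition on $\mathcal P_S$ and use Lemma 4.8(a),(b).

If $u$ is an interior child, then $U_u\le4\eta$. By Lemma 4.4, $A^\to_T=B^\to_T=1$ with probability at least $0.135$. Independently, $\delta^\uparrow(u)_T=0$ with probability at least $0.98$. Hence $\mathbb EJ_u<0.87$.

If $u$ is an end child, put $\alpha=x(A^\to)$. Up to $O(\eta)$, the masses of $B^\to,A^\uparrow,B^\uparrow$ are $1-\alpha,1-\alpha,\alpha$. The count $\delta^\to(u)_T$ is positive and has mean $1+O(\eta)$. So, up to $O(\eta)$, it consists of one edge of $A$ with probability $\alpha$ and one edge of $B$ with probability $1-\alpha$.

Independently, $\delta^\uparrow(u)$ contains at most one tree edge. Thus $A_T=B_T=1$ with probability at least
$$\alpha(\alpha-\zeta)+(1-\alpha)(1-\alpha-\zeta)-O(\eta)=1-2\alpha(1-\alpha)-\zeta-O(\eta).$$
Since $2\alpha(1-\alpha)\max\{\alpha,1-\alpha\}\le8/27$, we get $\mathbb EJ_u\le\tau+8/27+\zeta+O(\eta)<0.9$. ∎

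### 4.9 The payment theorem

Both charge bounds leave room for a further deterministic reduction by $dx$.

**Lemma 4.14** (Payment theorem). *There is a random vector $Z\in\mathbb R^E$ with $Z\ge-5000x$ and $\mathbb EZ\le-0.00027x$, such that $Z(\delta(Q))\ge0$ for every odd 1-tight cut $Q$.*

*Proof.* **Construction.** Start with the marks of Lemma 4.6. In each path node $S$, also mark $E(a_i,a_{i+1})$ if either of the following occurs:

- the number of tree edges between $a_1\cup\dots\cup a_i$ and the rest of $S$ is not one;
- some tree edge of $\delta(S)$ meets an interior child.

The first event requires the prefix, the suffix, or $S$ to be disconnected, so it has probability at most $6\eta$. The second has probability at most $4\eta$. Each edge is now marked with probability at most $52\eta$.

For a child $u$ of a degree node, put
$$D_u=\big(\rho(\delta^\uparrow(u))+d\,x(\delta(u))\big)\mathbf 1_{u\text{ odd}}.$$
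Define the increases
$$I_g=\begin{cases}x_g\,(w_{uv}D_u/W_u+w_{vu}D_v/W_v)&\text{for a top edge }g\in E(u,v),\\ x_g\,(1.001J_S+0.002)&\text{for a bottom edge belonging to }S,\\ 0&\text{for }g\in\delta(V_0),\end{cases}$$
and set
$$Z_g=I_g-\rho_g-dx_g+10001\,x_g\mathbf 1_{g\text{ marked}}.$$
Clearly $Z\ge-5000x$.

**Expectation.** Lemmas 4.12, 4.3, and 4.9 give
$$\mathbb ED_u\le\tau\big((1-r)U_u+0.0003\big)+2.001\,dq\le\tau W_u.$$
Hence $\mathbb EI_g\le\mathbb E\rho_g$ on top edges. Lemma 4.13 gives the same on bottom edges. Therefore
$$\mathbb EZ_g\le(-d+10001\cdot52\eta)\,x_g\le-0.00027x_g.$$

**Feasibility.** Let $Q$ be odd and 1-tight, so $Q\ne V_0$. If $\delta(Q)$ has marked mass at least $1-10\eta$, then
$$Z(\delta(Q))\ge10001(1-10\eta)-5000(2+\eta)>0.$$
This covers inner cuts. For outer cuts, Lemma 4.7 leaves two cases.

Suppose $Q$ is a child of a degree node. No admissible event for a bundle at $Q$ occurs, so $\rho(\delta^\to(Q))=0$. The increases on $\delta^\to(Q)$ total at least $D_Q$, and hence $Z(\delta(Q))\ge0$.

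Suppose $Q$ is a prefix or suffix of a path node $S$, split between $a_i$ and $a_{i+1}$. The set $E(a_i,a_{i+1})$ has mass at least $1-2\eta$, so we are done if the new rule marked it. Otherwise $\delta(Q)_T=1+F_T$, where $F=A$ for a prefix and $F=B$ for a suffix. Thus $F_T$ is even and $\mathcal P_S$ fails, so $\rho$ vanishes on the edges belonging to $S$.

The other edges of $\delta(Q)$ lie in $F$, apart from mass at most $4\eta$. Consequently
$$\rho(\delta(Q))+d\,x(\delta(Q))\le J_S+0.0017.$$
The increases on $E(a_i,a_{i+1})$ total at least $(1-2\eta)(1.001J_S+0.002)$, which is larger. ∎
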